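\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\OVA}{O_{\rm value}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}

\title{Sketching Hypergraph Cuts with Cut Value Queries Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cut values of an $n$-vertex hypergraph can be stored, up to a $(1\pm\eps)$ factor, in a data structure of size $\poly(n,1/\eps)$. Chen, Khanna and Nagda (2021) built one in $\poly(n,1/\eps)$ time using cut value queries and edge sampling queries. They asked whether cut value queries alone suffice when the output need not be a subgraph of the input.

We show that $\poly(n,1/\eps)$ cut value queries do not suffice. For every fixed $k$, accuracy $\eps=2^{-k-2}$ requires $n^{k-o(1)}$ queries, even for adaptive randomized algorithms that receive exact answers and have unlimited time and space. Thus every accuracy $\eps=o(1)$ requires superpolynomially many queries. The proof rests on a general lemma: adding random edges of small rank makes exact answers as uninformative as noisy ones.

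We also show that $2^{\tilde O(n^{1/3})}$ cut value queries suffice for every $\eps\ge 1/\poly(n)$. Adaptivity is necessary for this bound, since the non-adaptive query complexity for fixed $\eps\le 1/3$ is $2^{\tilde\Theta(\sqrt n)}$. Whether each fixed $\eps$ admits a polynomial bound of its own remains open. We prove that even a $2^{n^{o(1)}}$-query algorithm for $\eps=1/8$ would give a superlogarithmic lower bound on the Arthur--Merlin communication complexity of inner product.
\end{abstract}

\section{Introduction}

A cut sparsifier replaces a graph by a small weighted subgraph in which every cut has nearly the same value. Bencz\'ur and Karger~\cite{BK96} showed that $\tilde O(n/\eps^2)$ edges are enough for accuracy $1\pm\eps$. Kogan and Krauthgamer~\cite{KK15} extended sparsification to hypergraphs, and Chen, Khanna and Nagda~\cite{CKN20} obtained the bound $O(n\log n/\eps^2)$ for hypergraphs of every rank.

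A hypergraph may be exponentially larger than its sparsifier, so one would like to compress it without reading it. The most basic form of access is the \emph{cut value oracle} $\OVA$, which returns the exact value $f_H(S)$ of a cut $(S,\bar S)$. In unweighted graphs, $\tilde O(n/\eps^2)$ such queries give a sparsifier~\cite{RSW18}. In hypergraphs, Chen, Khanna and Nagda~\cite{CKN21} found a sparsifier in $\poly(n,1/\eps)$ time by combining $\OVA$ with an oracle that samples an edge from a given cut.

They also observed that $\OVA$ alone cannot produce a sparsifier, because hypergraphs with no edge in common can have the same cut function. That obstacle disappears if the goal is only to know the cut values. Their paper closes by asking whether cut value queries alone can build some data structure that approximates every cut.

We study this question in its most permissive form. An \emph{$\eps$-sketching algorithm} knows the vertex set, queries $\OVA$, and outputs a function $\tilde f$. With probability at least $2/3$, the output must satisfy $\tilde f(S)\in(1\pm\eps)f_H(S)$ for all $S$. Only the worst-case number of queries is counted. Our main result shows that the guarantee of~\cite{CKN21} cannot be achieved without edge samples.

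\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for all integers $n\ge2$ and $k\ge1$ and all $0<\eps\le2^{-k-2}$, every $\eps$-sketching algorithm makes at least
\[
\left(\frac{n}{Ck\log^2n}\right)^{k}
\]
queries. This holds even for unweighted hypergraphs with at most $2^n$ edges.
\end{theorem}

As in~\cite{CKN21}, unweighted hypergraphs may have parallel edges. The theorem excludes a bound of $F(\eps)\cdot n^{O(1)}$ queries for every function $F$. At $\eps=1/n$ it gives a lower bound of $n^{(1-o(1))\log n}$.

The difficulty is that answers are exact. It is easy to plant a set of $k$ vertices whose cut changes noticeably while almost all other cuts change only slightly. But an algorithm can use those slight changes to locate the set with $O(n)$ queries. We hide them by adding a random number of copies of each small edge through a fixed vertex. Any small change to the answers of $q$ queries can be undone by a small change to the multiplicities of edges of size $O(\log q)$. The added edges therefore conceal the planted set, however the queries are chosen.

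On the algorithmic side, we know of no earlier bound for general hypergraphs below $2^{\Theta(n)}$ queries. We give a subexponential one.

\begin{theorem}\label{thm:upper}
For every $0<\eps\le1/2$, there is an $\eps$-sketching algorithm for weighted hypergraphs that makes $2^{O(n^{1/3}\log^5(n/\eps))}$ queries. Its output is the cut function of a weighted hypergraph with $O(n\log n/\eps^2)$ edges.
\end{theorem}

The output need not be a subgraph of the input, and we make no claim about running time. The algorithm reduces the problem to approximating conjunctions by a low-dimensional space under a known distribution. Any better bound on that dimension carries over to the query bound. The algorithm is adaptive, and the next result shows that it has to be.

\begin{theorem}\label{thm:nonadaptive}
For every fixed $0<\eps\le1/3$, the non-adaptive query complexity of $\eps$-sketching weighted hypergraphs is $2^{\tilde\Theta(\sqrt n)}$.
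\end{theorem}

\noindent\textbf{Fixed accuracy:} Theorem~\ref{thm:lower} does not give a superpolynomial bound for any single fixed $\eps$, and we do not settle that case. We do show that a positive answer there would solve a long-standing problem in communication complexity. Let $\mathsf{IP}_g$ be the inner product modulo $2$ of two $g$-bit strings. To our knowledge, no superlogarithmic lower bound on Arthur--Merlin communication is known for any explicit function; see Gavinsky~\cite{Gav21}.

\begin{theorem}\label{thm:am}
If $(1/8)$-sketching is possible with $2^{n^{o(1)}}$ queries, then the Arthur--Merlin communication complexity of $\mathsf{IP}_g$ is $\omega(\log g)$. If it is possible with $\poly(n)$ queries, then this complexity is $\Omega(\sqrt g)$.
\end{theorem}

\noindent\textbf{Related work:} Polynomially many value queries approximate a monotone submodular function everywhere within a factor $\tilde O(\sqrt n)$, and this is nearly optimal~\cite{GHIM09,SF11}. Those lower bounds concern general submodular functions and do not supply hypergraph instances. Coverage functions have small $(1\pm\eps)$ sketches~\cite{BDF12}. They are the cut functions of hypergraphs whose edges share a vertex. All our hard instances have this form, so our theorems also apply to sketching coverage functions from value queries. Chakrabarty and Huang~\cite{CH12} reconstruct coverage functions, and Chakrabarty and Liao~\cite{CL26} reconstruct several classes of hypergraphs from cut queries. Their query bounds grow with the number of edges.

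The parity instance behind Theorem~\ref{thm:lower} is familiar from lower bounds for conjunctions with \emph{approximate} answers~\cite{Fel12,GHRU11}. Our contribution is the passage to exact answers. Its interpolation step uses a halving idea from the partial identification method of Wigderson and Yehudayoff~\cite{WY16}. Our algorithm uses Razborov's construction of sandwiching polynomials~\cite{Raz09} and multiplicative weights as in~\cite{HR10}. The exponent $1/3$ comes from recent algorithms for agnostically learning conjunctions~\cite{CPS25,DKR25}.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:alg} proves Theorem~\ref{thm:upper} and the upper bound in Theorem~\ref{thm:nonadaptive}. Section~\ref{sec:lower}, which can be read independently, proves Theorems~\ref{thm:lower} and~\ref{thm:am} and the lower bound in Theorem~\ref{thm:nonadaptive}. Section~\ref{sec:end} lists the questions that remain.

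\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$. For a hypergraph $H=(V,E,w)$ with $n$ vertices and nonnegative weights, $f_H(S)$ is the total weight of the edges meeting both $S$ and $\bar S=V\setminus S$.

Let $U$ be a finite set. For $T\subseteq U$, the \emph{conjunction} $c_T:2^U\to\{0,1\}$ is $c_T(e)=\one[e\subseteq T]$. Thus $c_Tc_{T'}=c_{T\cap T'}$ and $c_U=1$. We write $x_v=1-c_{U\setminus\{v\}}$ for the indicator of $v\in e$. The \emph{weight} of a linear combination of conjunctions is the sum of the absolute values of its coefficients. Weight is subadditive and submultiplicative.

For a nonnegative measure $\nu$ on $2^U$, put $\nu(\phi)=\sum_e\nu(e)\phi(e)$ and $\|\nu\|=\nu(1)$. We also define
\[
h_\nu(T)=\nu(c_T)+\nu(c_{U\setminus T}).
\]

Let $D(n,\eta)$ be the least $D\ge1$ with the following property. For every $U$ with $|U|\le n$ and every probability distribution $\mu$ on $2^U$, some subspace of $L_2(\mu)$ of dimension at most $D$ is within distance $\eta$ of every conjunction. Clearly $D(n,\eta)\le2^n$.

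\subsection{Sparsifiers and Polynomial Approximation}

\begin{lemma}[\cite{CKN20}]\label{lem:sparse}
For $0<\eps<1$, every weighted $n$-vertex hypergraph has a reweighted subgraph with $O(n\log n/\eps^2)$ edges that preserves all cuts within a factor $1\pm\eps$.
\end{lemma}

The first part of the next lemma is given by a rescaled Chebyshev polynomial. The second is the linear programming dual of the $\Omega(\sqrt r)$ lower bound on the approximate degree of OR.

\begin{lemma}[\cite{LN90,NS94}]\label{lem:or}
(a) For an integer $t\ge1$ and $0<\eta<1$, there is a real polynomial $P$ of degree $O(\sqrt t\log(2/\eta))$ with $P(0)=1$ and $|P(j)|\le\eta$ for $j=1,\dots,t$.

(b) For every $r$-element set $R$, there are an integer $d=\Omega(\sqrt r)$ and distributions $\psi^+,\psi^-$ on $2^R$ with $\psi^+(\emptyset)-\psi^-(\emptyset)>2/3$ that have the same marginal on every set of fewer than $d$ coordinates.
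\end{lemma}

\section{Subexponential Cut Sketching with Cut Value Queries}\label{sec:alg}

Assume $n\ge3$ and put $\Lambda=\log(n/\eps)$. We first reduce the problem to learning functions $h_\nu$ with small additive error. An oracle for $h_\nu$ does not determine the values $\nu(c_T)$. We show that it does approximate them once small edges are discounted, and we learn that part of the measure. Small edges are then handled through their Fourier coefficients.

\subsection{From Multiplicative Error to Additive Error}

Write $f=f_H$. For distinct vertices $u,v$, let $\nu_{uv}$ be the measure on subsets of $U=V\setminus\{u,v\}$ that gives $e$ the total weight of the edges equal to $e\cup\{u,v\}$. Put $h_{uv}=h_{\nu_{uv}}$ and $M_{uv}=h_{uv}(\emptyset)$. Note that $\|\nu_{uv}\|\le M_{uv}\le2\|\nu_{uv}\|$.

\begin{lemma}\label{lem:link}
Each value of $h_{uv}$ can be computed with four cut value queries. If every $h_{uv}$ is known everywhere within additive error $\beta M_{uv}$, then $f$ is known everywhere within a factor $1\pm\beta n^2/4$.
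\end{lemma}

\begin{proof}
A nonempty edge $e$ crosses $X$ with indicator $1-\one[e\subseteq X]-\one[e\cap X=\emptyset]$. Taking a second difference gives, for $T\subseteq U$,
\[
h_{uv}(T)=f(T\cup\{u\})+f(T\cup\{v\})-f(T)-f(T\cup\{u,v\}).
\]
Order the vertices, and let $S_{<u}$ be the elements of $S$ that precede $u$. Telescoping in both $u$ and $v$ gives
\[
\sum_{u\in S,\ v\in\bar S}h_{uv}(S_{<u}\cup\bar S_{<v})=f(S)+f(\bar S)-f(\emptyset)-f(V)=2f(S).
\]
The sum has at most $n^2/4$ terms. In each term $M_{uv}\le2f(S)$, because every edge containing $u$ and $v$ crosses the cut. The claim follows.
\end{proof}

If $M_{uv}=0$, then $h_{uv}=0$. Otherwise we divide by $M_{uv}$. From now on we therefore have an exact oracle for $h=h_\nu$, where $|U|\le n$ and $\|\nu\|\le1$.

\subsection{Querying the Large Edges}

Fix an integer $k\ge1$. Give vertices independent random labels, equal to $0$ with probability $1/2$ and to each of $1,\dots,k$ with probability $1/(2k)$. Let $\omega(j)$ be the probability that all of $1,\dots,k$ appear among $j$ labels. Then
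\begin{equation}\label{eq:omega}
0\le1-\omega(j)\le k\exp(-j/(2k)).
\end{equation}
Define the measure $\lambda(e)=\omega(|e|)\,\nu(e)$.

\begin{lemma}\label{lem:large}
For every $T\subseteq U$, using $2^k$ values of $h$ we can sample a random variable $Y$ with $|Y|\le2$ and $|\mathbb EY-\lambda(c_T)|\le2^{-k}$.
\end{lemma}

\begin{proof}
Label the vertices of $T$. For $I\subseteq[k]$, let $B_I$ be the set of vertices with a label in $I$. Set
\[
Y=\sum_{I\subseteq[k]}(-1)^{|I|}h(T\setminus B_I).
\]
An edge $e$ contributes $\nu(e)$ times
\[
\sum_I(-1)^{|I|}\one[e\subseteq T\setminus B_I]+\sum_I(-1)^{|I|}\one[e\cap T\subseteq B_I].
\]
The first sum indicates that $e\subseteq T$ and that all of $1,\dots,k$ appear on $e$. Its mean is $\omega(|e|)c_T(e)$. The second sum is $(-1)^k$ if the set of labels on $e\cap T$ is exactly $[k]$, and is $0$ otherwise. That event requires $|e\cap T|\ge k$ and no label $0$ on $e\cap T$, so it has probability at most $2^{-k}$.
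\end{proof}

Given a tolerance $\tau$, take $k=\lceil\log(2/\tau)\rceil$ and average $O(n/\tau^2)$ samples for each requested set $T$. By Hoeffding's inequality and a union bound over all $T$, with probability at least $1-1/(2n^3)$ every estimate is within $\tau$ of $\lambda(c_T)$.

\subsection{Learning the Large Edges}

The next lemma shows that a hypothesis $\mu$ can be checked on all conjunctions by checking it on a few.

\begin{lemma}\label{lem:cert}
Let $0<\eta<1/2$ and $D\ge D(n,\eta)$. There is an integer $m=O(D\log(2D/\eta))$, $m\ge1$, with the following property. For every distribution $\mu$ of full support on $2^U$, there is a family $\mathcal T_\mu$ of at most $(m+1)^2(n+1)^3$ sets such that every distribution $\lambda$ satisfies
\[
\max_{T\subseteq U}|\lambda(c_T)-\mu(c_T)|\le2n^3\eta^2+19n^3m\max_{T\in\mathcal T_\mu}|\lambda(c_T)-\mu(c_T)|.
\]
\end{lemma}

\begin{proof}
We work in $L_2(\mu)$. Let $\alpha=2\eta^2$. Choose conjunctions $b_1,b_2,\dots$ greedily: with $A_t=\alpha I+\sum_{i\le t}b_i\otimes b_i$, choose $b_{t+1}$ so that $\langle b_{t+1},A_t^{-1}b_{t+1}\rangle>1$, as long as this is possible.

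Each step at least doubles $\det(A_t/\alpha)$. To bound this determinant, split the space into the approximating subspace and its orthogonal complement. The determinant of a positive definite matrix is at most the product of the determinants of its two diagonal blocks. Hence
\[
2^t\le\det(A_t/\alpha)\le(1+t/\alpha)^D\exp(t\eta^2/\alpha).
\]
So $t\le6D\ln(1+t/\alpha)$, and the process stops within $m=O(D\log(2D/\eta))$ steps.

Let $A$ be the final operator. For a set $T$, put $z=A^{-1}c_T$ and $p_T=\sum_i\langle b_i,z\rangle b_i$. Then $c_T=p_T+\alpha z$, and
\[
\alpha\|z\|^2+\sum_i\langle b_i,z\rangle^2=\langle c_T,A^{-1}c_T\rangle\le1.
\]
Therefore $\|p_T-c_T\|\le\sqrt2\,\eta$, and $p_T$ has weight at most $\sqrt m$.

We now turn these approximations into pointwise bounds, following~\cite{Raz09}. List $U\setminus T$ as $v_1,\dots,v_s$ and put $T_j=U\setminus\{v_1,\dots,v_{j-1}\}$. Considering the first $v_j$ that lies in $e$ shows that $c_T=1-\sum_jx_{v_j}c_{T_j}$. Define
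\[
q_T=1-\sum_jx_{v_j}p_{T_j},\qquad \phi_T^+=q_T^2,\qquad \phi_T^-=1-\sum_jx_{v_j}\phi^+_{T_j}.
\]
Wherever $c_T=1$ we have $q_T=1$. Hence $\phi_T^+-c_T=(q_T-c_T)^2\ge0$. Since $\|q_T-c_T\|\le\sqrt2\,n\eta$, we get $\mu(\phi_T^+-c_T)\le2n^2\eta^2$. Applying this to each $T_j$ gives $\phi_T^-\le c_T$ and $\mu(c_T-\phi_T^-)\le2n^3\eta^2$.

The weights of $q_T$, $\phi_T^+$ and $\phi_T^-$ are at most $3n\sqrt m$, $9n^2m$ and $19n^3m$, respectively. Every conjunction in these expressions is a product of at most two of the $b_i$ and at most three conjunctions $c_{U\setminus\{v\}}$. Let $\mathcal T_\mu$ index all such products. The lemma follows from $\lambda(\phi_T^-)\le\lambda(c_T)\le\lambda(\phi_T^+)$.
\end{proof}

\begin{lemma}\label{lem:learn}
Let $\eta,D,m$ be as above and $\tau=\eta^2/(57m)$. Suppose $\|\lambda\|\le1$ and we can obtain any value $\lambda(c_T)$ within $\tau$. Then $\poly(n,D,1/\eta)$ requests determine all values $\lambda(c_T)$ within $3n^3\eta^2$.
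\end{lemma}

\begin{proof}
Request $\lambda(c_U)$ directly. Then add mass $1-\|\lambda\|$ at $e=U$. This makes $\lambda$ a distribution and changes no other value $\lambda(c_T)$.

Start with $\mu$ uniform. In each round, request the values for all $T\in\mathcal T_\mu$. If every answer is within $2\tau$ of $\mu(c_T)$, stop. Lemma~\ref{lem:cert} then bounds the error of $\mu$ by $2n^3\eta^2+57n^3m\tau=3n^3\eta^2$.

Otherwise we know a set $T$ and a sign $s$ with $s(\lambda(c_T)-\mu(c_T))>\tau$. Multiply $\mu$ by $\exp(s\tau c_T)$ and normalize. By Hoeffding's lemma, the relative entropy $\sum_e\lambda(e)\ln(\lambda(e)/\mu(e))$ decreases by
\[
s\tau\lambda(c_T)-\ln\mu\big(\exp(s\tau c_T)\big)\ge\tau^2-\tau^2/8.
\]
It starts below $n$ and stays nonnegative, so there are at most $2n/\tau^2$ updates.
\end{proof}

We bound $D(n,\eta)$ by adapting the large-set/small-set argument of~\cite{CPS25,DKR25}.

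\begin{lemma}\label{lem:dim}
$\log D(n,\eta)=O(n^{1/3}\log(2/\eta)\log n)$ for $0<\eta<1/2$.
\end{lemma}

\begin{proof}
Fix $\mu$ and put $t=\lceil n^{2/3}\rceil$. Given $T$, we grow sets $A\subseteq U\setminus T$ and $B\subseteq T$, both initially empty. Call $e$ \emph{heavy} if $e\cap A=\emptyset$ and $|e\setminus B|>t$. While the heavy sets have mass more than $\eta^2/2$, take the vertex outside $A\cup B$ that lies in the largest mass of heavy sets, breaking ties in a fixed order. Add it to $B$ if it is in $T$, and to $A$ otherwise.

The heavy mass never increases, and each addition to $A$ removes at least a $t/n$ fraction of it. So at the end $|A|\le a:=\lceil(n/t)\ln(2/\eta^2)\rceil$. The final set $A$ determines the entire run, and hence determines $B$.

Let $P$ be the polynomial of Lemma~\ref{lem:or}(a) for $t$ and $\eta/2$, and let $d$ be its degree. Approximate $c_T(e)$ by
\[
\one[e\cap A=\emptyset,\ |e\setminus B|\le t]\cdot P(|e\setminus T|).
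\]
The error is at most $1$ on heavy sets and at most $\eta/2$ elsewhere, so it is at most $\eta$ in $L_2(\mu)$. The first factor has at most $(n+1)^a$ possibilities. The second is a polynomial of degree at most $d$ in the $x_v$. Hence $D(n,\eta)\le(n+1)^{a+d}$.
\end{proof}

\subsection{Adding the Small Edges}

\begin{lemma}\label{lem:small}
Let $\ell\ge1$ be an integer and let $\lambda(e)=\omega(|e|)\nu(e)$. Put
\[
K=\lceil2k\ln(k2^\ell)\rceil,\qquad K'=\lceil2K\ln(\ell2^\ell)\rceil.
\]
Suppose all values $\lambda(c_T)$ are known within $4^{-\ell}$. Then $4^\ell n^{O(K')}$ values of $h$ at uniformly random sets determine $h$ everywhere within $7\cdot2^{-\ell}$, with probability at least $1-1/(2n^3)$.
\end{lemma}

\begin{proof}
We use the Fourier expansion of functions of $T\in2^U$. For fixed $e$, the function $T\mapsto c_T(e)+c_{U\setminus T}(e)$ has degree at most $|e|$ and Fourier $\ell_1$ norm at most $2$. In particular, $h$ has Fourier $\ell_1$ norm at most $2$.

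Let $\rho=1-1/(2K)$. Let $N$ be the noise operator that multiplies Fourier level $j$ by $\rho^j$, and let $L=(I-N)^\ell$. Since $N$ is an averaging operator, $\|L\phi\|_\infty\le2^\ell\|\phi\|_\infty$. We treat separately the three terms of
\[
h=Lh_{\nu-\lambda}+Lh_\lambda+(I-L)h.
\]

The multiplier $(1-\rho^j)^\ell$ of $L$ lies in $[0,1]$, and is at most $2^{-\ell}$ for $j\le K$. For $|e|>K$, inequality~\eqref{eq:omega} gives $1-\omega(|e|)\le2^{-\ell}$. Summing over edges gives $\|Lh_{\nu-\lambda}\|_\infty\le2\cdot2^{-\ell}$, so we drop the first term.

We know $h_\lambda$ within $2\cdot4^{-\ell}$, so we know the second term within $2\cdot2^{-\ell}$.

The multiplier of $I-L$ lies between $0$ and $\min\{1,\ell\rho^j\}$, and so is at most $2^{-\ell}$ for $j>K'$. Dropping these levels changes the third term by at most $2\cdot2^{-\ell}$. At most $(n+1)^{K'}$ coefficients of $h$ remain. Random sampling estimates each within $2^{-\ell}/(n+1)^{K'}$, which adds error at most $2^{-\ell}$.
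\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\ell=\lceil\log(7n^3/\eps)\rceil$, $\eta=2^{-\ell}/(2n^{3/2})$ and $D=D(n,\eta)$. Then $3n^3\eta^2\le4^{-\ell}$. For each pair $u,v$, run the algorithm of Lemma~\ref{lem:learn}, answering its requests through Lemma~\ref{lem:large} and stopping it if it exceeds its bound on updates. Then apply Lemma~\ref{lem:small}. With probability at least $2/3$ this succeeds for all pairs, and Lemma~\ref{lem:link} gives $\tilde f\in(1\pm\eps/12)f$.

Here $k=O(\log D+\Lambda)$. Since $D\le2^n$, we have $\log k=O(\Lambda)$ and $K'=O(k\Lambda^2)$. The total number of queries is therefore
\begin{equation}\label{eq:general}
2^{O((\log D+\Lambda)\Lambda^3)}.
\end{equation}
By Lemma~\ref{lem:dim}, this is $2^{O(n^{1/3}\Lambda^5)}$.

Finally, without further queries, search for a weighted hypergraph with $O(n\log n/\eps^2)$ edges whose cut function is within $1\pm\eps/2$ of $\tilde f$. One exists by Lemma~\ref{lem:sparse}, and any such hypergraph approximates $f$ within $1\pm\eps$.
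\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:nonadaptive}]
Only Lemma~\ref{lem:learn} uses adaptivity, since division by $M_{uv}$ can be done afterwards. We replace it by approximate inclusion--exclusion~\cite{LN90}.

Take $P$ from Lemma~\ref{lem:or}(a) with $t=n$ and error $4^{-\ell}/2$. Its degree is $d=O(\sqrt n\,\ell)$, and $e\mapsto P(|e\setminus T|)$ approximates $c_T$ pointwise within $4^{-\ell}/2$. This function is a multilinear polynomial of degree at most $d$ in the $x_v$, and it is bounded by $1$. By M\"obius inversion its coefficients are at most $2^d$ in absolute value. It is therefore a combination, of weight at most $(4n+4)^d$, of conjunctions $c_{T'}$ with $|U\setminus T'|\le d$.

Request all these values $\lambda(c_{T'})$ with tolerance $\tau=4^{-\ell}/(2(4n+4)^d)$. They determine every $\lambda(c_T)$ within $4^{-\ell}$. Now $k=O(\sqrt n\Lambda^2)$, and the rest of the algorithm is unchanged. It makes $2^{O(\sqrt n\Lambda^5)}$ queries.
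\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section $V=U\cup\{v_0\}$ and $|U|=n-1$. By symmetry of the cut function, we may assume that every query is a subset of $U$. An edge $\{v_0\}\cup e$ crosses such a cut $S$ exactly when $e\cap S\ne\emptyset$.

\subsection{Masking Exact Answers}

We first show that values on a few points can be interpolated with low degree and small integer coefficients.

\begin{lemma}\label{lem:interp}
Let $r\ge1$, let $\mathcal P\subseteq\{0,1\}^r$ have at most $2^d$ points, and let $b:\mathcal P\to\mathbb Z$ satisfy $|b|\le B$. Then $b$ agrees on $\mathcal P$ with an integer multilinear polynomial of degree at most $d$ whose coefficients have total absolute value at most $(5r)^dB$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ a constant suffices.

For $d\ge1$, let $y^*\in\{0,1\}^r$ be a coordinatewise majority of $\mathcal P$. Let $\ell_i(y)\in\{y_i,1-y_i\}$ be the indicator of $y_i\ne y_i^*$. Each set $\mathcal P_i=\{y\in\mathcal P:\ell_i(y)=1\}$ has at most $2^{d-1}$ points. Put $b_0=b(y^*)$ if $y^*\in\mathcal P$, and $b_0=0$ otherwise. On $\mathcal P_i$ define
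\[
b_i(y)=\begin{cases}b(y)-b_0&\text{if $i$ is the first coordinate in which $y$ differs from $y^*$,}\\0&\text{otherwise.}\end{cases}
\]
Then $|b_i|\le2B$. Let $p_i$ interpolate $b_i$ on $\mathcal P_i$ by induction, and set $p=b_0+\sum_i\ell_ip_i$.

This polynomial agrees with $b$ on $\mathcal P$ and has degree at most $d$. Its coefficients have total absolute value at most $B+r\cdot2\cdot(5r)^{d-1}\cdot2B\le(5r)^dB$. Making it multilinear increases neither bound.
\end{proof}

Let $\mathcal A=\{A\subseteq U:1\le|A|\le d\}$, so $|\mathcal A|\le n^d$. For $z\in\mathbb Z^{\mathcal A}$ define
\[
f_z(S)=\sum_{A\in\mathcal A}z_A\one[A\cap S\ne\emptyset].
\]
When $z\ge0$, this is the cut function of the hypergraph with $z_A$ copies of each edge $\{v_0\}\cup A$. We write $H+z$ for $H$ with these edges added.

\begin{lemma}\label{lem:cutinterp}
Prescribe integer values of absolute value at most $B$ on fewer than $2^d$ nonempty subsets of $U$. Then some $z\in\mathbb Z^{\mathcal A}$ with $\|z\|_\infty\le(5n)^dB$ makes $f_z$ take these values.
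\end{lemma}

\begin{proof}
Also prescribe the value $0$ at $S=\emptyset$. Encode $S$ by the indicator vector $y$ of $U\setminus S$. Lemma~\ref{lem:interp} gives an interpolating polynomial
\[
\sum_{|A|\le d}p_A\prod_{v\in A}y_v=\sum_{|A|\le d}p_A\big(1-\one[A\cap S\ne\emptyset]\big).
\]
Its value at $S=\emptyset$ is $\sum_Ap_A=0$. So we may take $z_A=-p_A$.
\end{proof}

The following lemma is our main tool. Its hypotheses ask only that the instances be hard to distinguish from slightly noisy answers.

\begin{lemma}\label{lem:mask}
Let $H_0,H_1,\dots,H_N$ be unweighted hypergraphs on $V$, with cut functions $f_0,f_1,\dots,f_N$. Let $W,\gamma>0$ and $0<\eps<1$, let $q\ge1$ be an integer, and put
\[
d=\lceil\log(q+1)\rceil,\qquad\tau=\frac{\gamma}{40(5n^3)^d}.
\]
Say that a set $S$ \emph{exposes} $j$ if $|f_j(S)-f_0(S)|>\tau W$. Suppose that:
\begin{enumerate}
\item for each $j\in[N]$, some $S_j$ satisfies $(1-\eps)f_j(S_j)>(1+\eps)(f_0(S_j)+\gamma W)$;
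\item every set exposes at most $N/(20q)$ indices $j\in[N]$.
\end{enumerate}
Then every algorithm with $q$ queries fails to be $\eps$-sketching on some hypergraph obtained by adding at most $\gamma W$ edges to one of $H_0,\dots,H_N$.
\end{lemma}

\begin{proof}
Suppose an algorithm succeeds with probability at least $2/3$ on all these hypergraphs. Let $M=\lfloor\gamma W/n^d\rfloor$, and draw a \emph{mask} $\xi$ uniformly from the box $\{0,\dots,M\}^{\mathcal A}$. It adds at most $\gamma W$ edges.

Let $Z=\lfloor(5n)^d\tau W\rfloor$. Call $\xi$ \emph{interior} if all its coordinates lie in $[Z,M-Z]$. The probability that $\xi$ is not interior is at most
\[
n^d\cdot\frac{2Z}{M+1}\le\frac{2n^{2d}(5n)^d\tau}{\gamma}=\frac1{20}.
\]

Run the algorithm on $H_0+\xi$. Let $G_j$ be the event that $\xi$ is interior, the output is correct, and no query exposes $j$. This run does not depend on $j$. By condition~2, its queries expose at most $N/20$ indices in total. Averaging over $j$, we find an index with
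\[
\Pr[G_j]\ge\frac23-\frac1{20}-\frac1{20}>\frac12.
\]
Fix this $j$.

Now fix the algorithm's coins, and consider a mask $\xi$ for which $G_j$ holds. On every queried set, $f_j-f_0$ is an integer of absolute value at most $\tau W$. By Lemma~\ref{lem:cutinterp}, there is an integer vector $z$ with $\|z\|_\infty\le Z$ and $f_z=f_j-f_0$ on all queried sets. Choose $z$ by a fixed rule that depends only on the list of queries.

Put $\xi'=\xi-z$. Since $\xi$ is interior, $\xi'$ lies in the box. The hypergraphs $H_0+\xi$ and $H_j+\xi'$ have equal cut values on all queried sets. By induction on the queries, the algorithm has the same run on both.

The map $\xi\mapsto\xi'$ is injective. Indeed, $\xi'$ determines the run on $H_j+\xi'$, hence the list of queries, hence $z$ and $\xi$.

The common output $\tilde f$ is correct for $H_0+\xi$. By condition~1,
\[
\tilde f(S_j)\le(1+\eps)(f_0(S_j)+\gamma W)<(1-\eps)f_j(S_j)\le(1-\eps)f_{H_j+\xi'}(S_j).
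\]
So it is incorrect for $H_j+\xi'$. Masks are uniform and the map is injective for each choice of coins. The algorithm therefore fails with probability at least $\Pr[G_j]>1/2$ on $H_j$ with a random mask, a contradiction.
\end{proof}

\subsection{Polynomially Many $\OVA$ Queries are not Sufficient}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q=(n/(Ck\log^2n))^k$. At least one query is always needed, so assume $Q>1$. For $C$ large this gives $k\le n-1$. We rule out $q=\lfloor Q\rfloor$ queries.

Put $W=2^{n-1}$. Let $H_0$ contain one copy of $\{v_0\}\cup e$ for every nonempty $e\subseteq U$. For each $k$-element set $R\subseteq U$, let $H_R$ contain two copies of $\{v_0\}\cup e$ for every $e\subseteq U$ with $|e\cap R|$ odd.

Fix $S\subseteq U$. If $R\not\subseteq S$, exactly half of the subsets of $U\setminus S$ meet $R$ in an odd number of vertices. If $R\subseteq S$, none of them do. Hence
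\begin{equation}\label{eq:parity}
f_0(S)=W(1-2^{-|S|}),\qquad f_R(S)-f_0(S)=W2^{-|S|}\one[R\subseteq S].
\end{equation}

We apply Lemma~\ref{lem:mask} with $\gamma=2^{-k-1}$ and $S_R=R$. We have $f_R(R)=W$ and $f_0(R)+\gamma W=(1-\gamma)W$. Since $\gamma\ge2\eps$,
\[
(1+\eps)(1-\gamma)<1+\eps-\gamma\le1-\eps.
\]
This is condition~1.

For condition~2, note that $q\le n^k$, so $d\le2k\log n$. Thus
\[
\log(1/\tau)=k+1+\log40+d\log(5n^3)\le C_0k\log^2n
\]
for an absolute constant $C_0$. By~\eqref{eq:parity}, a set $S$ exposes $R$ only if $R\subseteq S$ and $|S|<C_0k\log^2n$. The fraction of sets $R$ that $S$ exposes is therefore at most
\[
\left(\frac{C_0k\log^2n}{n-1}\right)^k\le\frac{1}{20^kQ}\le\frac1{20q},
\]
provided $C\ge40C_0$. Lemma~\ref{lem:mask} now applies. Every hypergraph it uses has at most $(1+\gamma)W\le2^n$ edges.
\end{proof}

\subsection{Fixed Accuracy and Arthur--Merlin Communication}

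An \emph{Arthur--Merlin protocol} of cost $a\ge1$ for a two-party Boolean function is a distribution over unions of at most $2^a$ combinatorial rectangles. Each $1$-input must be covered with probability at least $2/3$, and each $0$-input with probability at most $1/3$.

\begin{proof}[Proof of Theorem~\ref{thm:am}]
Suppose $\mathsf{IP}_g$ has a protocol of cost $a$, with $g\ge2$. The majority of a constant number of independent runs is a union of $2^{O(a)}$ rectangles. Fixing its randomness gives rectangles $A_i\times B_i$, $i\in U$, whose union agrees with $\mathsf{IP}_g$ on at least $99\%$ of all inputs. After padding with empty rectangles, $n=|U|+1=2^{\Theta(a)}$.

Call $y\in\{0,1\}^g$ \emph{good} if $y\ne0$ and the union errs on $(x,y)$ for at most a tenth of all $x$. By Markov's inequality, at least $0.9\cdot2^g-1\ge2^{g-1}$ strings are good. Define
\[
e_x=\{v_0\}\cup\{i:x\in A_i\},\qquad S_y=\{i:y\in B_i\}.
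\]
Then $e_x$ crosses $S_y$ exactly when $(x,y)$ is covered. Let $H_0$ contain one copy of $e_x$ for each $x$. For good $y$, let $H_y$ contain two copies of $e_x$ for each $x$ with $\langle x,y\rangle=1$.

With $W=2^g$, we have $f_0(S_y)\le0.6W$ and $f_y(S_y)\ge0.8W$. So condition~1 of Lemma~\ref{lem:mask} holds for $\eps=1/8$ and $\gamma=1/50$. For any $S$,
\[
\frac{f_y(S)-f_0(S)}{W}=-\mathbb E_x\Big[(-1)^{\langle x,y\rangle}\one[e_x\text{ crosses }S]\Big].
\]
By Parseval's identity, $S$ exposes at most $\tau^{-2}$ strings $y$. Condition~2 therefore holds whenever $40q\tau^{-2}\le2^g$.

Let $q=q(n)$ be the number of queries of a $(1/8)$-sketching algorithm. Condition~2 must fail, so $2^g<40q\tau^{-2}=n^{O(d)}$. That is,
\[
g=O\big(a\log(q(n)+1)\big),\qquad n=2^{\Theta(a)}.
\]
If $q(n)=\poly(n)$, then $g=O(a^2)$. If $q(n)=2^{n^{o(1)}}$, then $g\le2^{o(a)}$, so $a=\omega(\log g)$.
\end{proof}

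\subsection{Non-Adaptive Queries}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:nonadaptive}]
Choose $R\subseteq U$ uniformly among the sets of size $\lfloor|U|/2\rfloor$. Take $\psi^\pm$ and $d=\Omega(\sqrt n)$ from Lemma~\ref{lem:or}(b). For each $e\subseteq R$, let $H_R^\pm$ give weight $\psi^\pm(e)$ to the edge $\{v_0\}\cup(U\setminus R)\cup e$.

If $S\not\subseteq R$, both hypergraphs have cut value $1$ at $S$. If $S\subseteq R$ and $|S|<d$, their cut values agree because the marginals of $\psi^\pm$ on $S$ agree. So a fixed query distinguishes them with probability at most $2^{-d}$ over $R$. A non-adaptive algorithm with at most $2^d/10$ queries thus receives identical answers with probability at least $0.9$.

The cut $R$ has value less than $1/3$ in $H_R^+$ and more than $2/3$ in $H_R^-$. For $\eps\le1/3$, no output is correct for both. The two average success probabilities sum to at most $1.1$, so one of them is below $2/3$.
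\end{proof}

\section{Concluding Remarks}\label{sec:end}

Cut value queries alone cannot match the $\poly(n,1/\eps)$ guarantee that is available with edge samples, even when the output is an arbitrary data structure. They do allow a subexponential bound, and adaptivity provably lowers its exponent.

For fixed $\eps$, a large gap remains between $n^{\Omega(\log(1/\eps))}$ and $2^{\tilde O(n^{1/3})}$. By~\eqref{eq:general}, a quasi-polynomial bound on $D(n,1/\poly(n))$ would give a quasi-polynomial algorithm. By Theorem~\ref{thm:am}, it would also give a new communication lower bound. In the other direction, Lemma~\ref{lem:mask} reduces a superpolynomial lower bound for fixed $\eps$ to finding instances that are hard under quasi-polynomially small noise. It would also be interesting to know whether Theorem~\ref{thm:lower} holds without parallel edges, which our masks require.

\end{document}
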